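\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\ov}{\overline}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[The Gromov compactification without convexity]{The Gromov compactification of Lipschitz domains in $\C^n$ and extension of biholomorphisms}
\author{Claude}
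\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Gaussier and Zimmer identified the Gromov boundary of a Gromov hyperbolic convex domain with its Euclidean boundary. We remove the convexity assumption. If the K\"ahler--Einstein metric of a bounded pseudoconvex domain with Lipschitz boundary is Gromov hyperbolic, then its Gromov compactification is its Euclidean closure. The same holds for the Kobayashi distance, with bi-H\"older estimates, as soon as this distance grows logarithmically at the boundary. In particular, every biholomorphism from a strongly pseudoconvex domain onto a bounded Lipschitz domain is bi-H\"older. These results fail for H\"older boundaries of any exponent less than one. We also construct a biholomorphism between bounded convex domains which has no continuous extension.
\end{abstract}

\maketitle

\section{Introduction and results}

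This paper compares the Euclidean boundary of a domain in $\C^n$ with the boundary at infinity of its invariant metrics, when no form of convexity is available. The motivation is the boundary behavior of biholomorphisms. An isometry between Gromov hyperbolic spaces extends to their Gromov compactifications, so each identification of the two boundaries gives an extension theorem.

Balogh and Bonk \cite{BB} obtained such an identification for the Kobayashi distance $K_D$ of a strongly pseudoconvex domain. Bracci, Gaussier and Zimmer \cite[Theorem~1.5]{BGZ} treated convex domains which are \emph{$\C$-proper}, that is, contain no complex line. They showed that if $(D,K_D)$ is Gromov hyperbolic, then the identity extends to a homeomorphism between the Gromov compactification $\ov D^G$ and the end compactification $\ov D^\star$ of $\ov D$. (For bounded $D$, one has $\ov D^\star=\ov D$.) They also raised the following problem.

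\begin{question}
Beyond convex domains, when does Gromov hyperbolicity force $\ov D^G$ and $\ov D^\star$ to agree?
\end{question}

The closest earlier results concern bounded $\C$-convex domains with Lipschitz boundary. For these the identification is due to Bracci, Gaussier, Nikolov and Thomas \cite[Proposition~4.4]{BGNT}, and Sarkar \cite{Sa} recently proved that it is bi-H\"older. Bi-H\"older estimates were obtained before in \cite{LWZ} for Dini-smooth convex domains and in \cite{LPW} for domains of finite type in $\C^2$. For general domains there are criteria in terms of visibility of geodesics \cite{BNT,BZ}, but visibility is then a hypothesis.

Our first theorem assumes only pseudoconvexity and the boundary regularity that every convex domain has. Recall that a bounded pseudoconvex domain carries a complete K\"ahler--Einstein metric of Ricci curvature $-1$, which is invariant under biholomorphisms \cite{CY,MY}.

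\begin{theorem}\label{thm:KE}
Let $D\subset\C^n$ be a bounded pseudoconvex domain with Lipschitz boundary. Let $d$ be the distance of its K\"ahler--Einstein metric or, more generally, of a complete K\"ahler metric whose Ricci curvature lies between two negative constants. If $(D,d)$ is Gromov hyperbolic, then the identity extends to a homeomorphism $\ov D\to\ov D^G$, and $\partial D$ contains no nonconstant analytic disc.
\end{theorem}

On bounded convex and $\C$-convex domains the K\"ahler--Einstein and Kobayashi metrics are bi-Lipschitz equivalent (see Section~\ref{sec:metrics}). So Theorem~\ref{thm:KE} contains the bounded case of \cite[Theorem~1.5]{BGZ}, as well as its extension in \cite{BGNT}.

\subsection{The Kobayashi distance}
The Kobayashi distance of a smoothly bounded pseudoconvex domain need not even be complete \cite{Ed}, and we impose a quantitative form of completeness. Fix $o\in D$ and let $\delta(z)$ be the Euclidean distance from $z$ to $\partial D$. We say that $K_D$ has \emph{logarithmic growth} if for every Euclidean bounded set $U\subset D$ there are $a,b>0$ with
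\begin{equation}\label{eq:growth}
K_D(o,z)\ge a\log\frac1{\delta(z)}-b,\qquad z\in U.
\end{equation}
We write $k_D$ for the infinitesimal Kobayashi metric and $(z|w)_o$ for the Gromov product.

\begin{theorem}\label{thm:Kob}
Let $D\subset\C^n$ be a domain with Lipschitz boundary whose convex hull is $\C$-proper. Suppose that $K_D$ has logarithmic growth and is Gromov hyperbolic.
\begin{enumerate}
\item The identity extends to a continuous surjection $\Psi:\ov D^G\to\ov D^\star$, and every point of $\ov D$ has exactly one preimage.
\item If $D$ is bounded, then $\Psi$ is a homeomorphism. Moreover, there are $\alpha,\beta\in(0,1]$ and $C>0$ such that for all $z,w\in D$ and $X\in\C^n$,
\begin{gather}
C^{-1}\bigl(\norm{z-w}+\delta(z)\bigr)^{1/\alpha}\le e^{-(z|w)_o}\le C\bigl(\norm{z-w}+\delta(z)\bigr)^{\alpha},\label{eq:holder}\\
k_D(z;X)\ge C^{-1}\delta(z)^{-\beta}\norm X.\label{eq:power}
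\end{gather}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:scope}\
\begin{enumerate}
\item Logarithmic growth holds on $\C$-proper convex domains and on bounded $\C$-convex domains, with $a=1/4$ \cite{NT}. It also holds on every bounded Lipschitz domain which is merely \emph{biholomorphic} to one of these, or to a strongly pseudoconvex domain (Lemma~\ref{lem:squeezing}).
\item Estimate \eqref{eq:holder} makes the boundary correspondence bi-H\"older for any visual metric. For $z=w$ it gives back \eqref{eq:growth}. Thus, among bounded Lipschitz domains with complete Gromov hyperbolic Kobayashi distance, \eqref{eq:growth} is necessary and sufficient for \eqref{eq:holder}. We do not know whether completeness is enough for the topological conclusion.
\item For a convex domain, each end of $\ov D$ also has a single preimage by \cite[Proposition~5.5]{BGZ}. With that proposition, part (1) recovers the unbounded case of \cite[Theorem~1.5]{BGZ}. Without convexity an end can have many preimages (Example~\ref{ex:unbounded}).
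\end{enumerate}
\end{remark}

Estimate \eqref{eq:power} was known for convex domains \cite{Zi22} and for Lipschitz $\C$-convex domains \cite{Sa}. Its proof also gives the next statement, due to Zimmer \cite{Zi16} in the convex case and to Sarkar \cite{Sa} in the $\C$-convex case.

\begin{corollary}\label{cor:type}
Let $D\subset\C^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary. If $K_D$ has logarithmic growth and is Gromov hyperbolic, then $D$ has finite D'Angelo type.
\end{corollary}

\subsection{Extension of maps}
The target domain in \cite[Corollary~1.7]{BGZ} has to be convex. It can now be any bounded Lipschitz domain.

\begin{corollary}\label{cor:maps}
Let $D\subset\C^n$ be a bounded strongly pseudoconvex domain with $C^2$ boundary, or a $\C$-proper convex domain whose Kobayashi distance is Gromov hyperbolic. Let $\Omega\subset\C^n$ be a bounded domain with Lipschitz boundary.
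\begin{enumerate}
\item Every biholomorphism $F:D\to\Omega$ extends to a homeomorphism $\ov D^\star\to\ov\Omega$. If $D$ is bounded, then $F$ and $F^{-1}$ are H\"older continuous.
\item If $\Omega$ is pseudoconvex, with K\"ahler--Einstein distance $d$, then every quasi-isometric homeomorphism $(D,K_D)\to(\Omega,d)$ extends to a homeomorphism $\ov D^\star\to\ov\Omega$.
\end{enumerate}
\end{corollary}

The Lipschitz condition is sharp on the H\"older scale, even when $D$ is the ball (Example~\ref{ex:holder}). Gromov hyperbolicity cannot be omitted either. In \cite{BGZ} this is shown for bounded domains by a non-holomorphic quasi-isometry of the bidisc. Example~\ref{ex:convex} gives a \emph{biholomorphism} between bounded convex domains in $\C^3$ with no continuous extension.

\subsection{Outline of the paper}
In a convex domain, segments from an interior point to the boundary are quasi-geodesics, and the argument of \cite{BGZ} at finite boundary points rests on this fact. We only have a linear bound for the length of such segments. It is enough to make two segments with the same Gromov limit come close to each other infinitely often, and the maximum principle then shows that they have the same Euclidean endpoint.

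Sections~\ref{sec:metrics} and~\ref{sec:gromov} collect the facts we need about invariant metrics and hyperbolic spaces. Section~\ref{sec:criterion} turns the argument just described into a criterion. We verify it for K\"ahler metrics in Section~\ref{sec:KE}, where the difficulty is to bound lengths using only the Ricci curvature. Section~\ref{sec:Kob} treats the Kobayashi distance and the H\"older estimates. The corollaries are proved in Section~\ref{sec:cor}, and Section~\ref{sec:ex} contains the examples.

\section{Lipschitz domains and invariant metrics}\label{sec:metrics}

Open Euclidean balls are denoted by $B(z,r)$, and open balls for the intrinsic distance under consideration by $\cB(z,r)$. The positive constants $c,C$ may change from line to line.

A domain $D$ has \emph{Lipschitz boundary} if near each $p\in\partial D$, in suitable real orthonormal coordinates, it is the region above a Lipschitz graph. There are then a unit vector $v$ and numbers $r_0,c_0\in(0,1)$ such that
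\begin{equation}\label{eq:cone}
B(z+tv,c_0t)\subset D\quad\text{for all } z\in\ov D\cap\ov{B(p,r_0)},\ 0<t\le r_0 .
\end{equation}
If $D$ is bounded, $r_0$ and $c_0$ can be chosen independent of $p$.

\subsection{The Kobayashi metric}
We normalize $k_\D(0;1)=1$. The distance $K_D$ is the integrated form of $k_D$, and $k_D(z;X)\le\norm X/\delta(z)$. If $K_D(x,z)\le R+1/4$, then a holomorphic map $\varphi:\D\to D$ with $\varphi(0)=z$ sends $\frac12\D$ into $\cB(x,R+1)$. So $k_{\cB(x,R+1)}\le2k_D$ at such points $z$. Integrating along almost minimizing curves gives the standard localization
\begin{equation}\label{eq:local}
K_D(x,y)\le R\quad\Longrightarrow\quad K_{\cB(x,R+1)}(x,y)\le2R .
\end{equation}

\subsection{K\"ahler metrics}
Let $g$ be a complete K\"ahler metric on $D$ with Ricci curvature bounded below, and let $d$ be its distance. The operator $\Delta_gf=\sum g^{j\bar k}f_{j\bar k}$ is a constant multiple of the Laplace--Beltrami operator. Hence pluriharmonic functions are harmonic and plurisubharmonic functions are subharmonic. We use four classical facts; see \cite[Chapter~I]{SY} and \cite{Ya}.
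\begin{itemize}
\item[(R1)] (Cheng--Yau) If $h>0$ is harmonic on $\cB(x,1)$, then $|\nabla\log h|_g(x)\le C$.
\item[(R2)] (Omori--Yau) If $f\in C^2(D)$ is bounded above, there are points $z_k$ with $f(z_k)\to\sup f$ and $\limsup\Delta_gf(z_k)\le0$.
\item[(R3)] (Bishop--Gromov) $\operatorname{vol}_g\cB(x,r)\ge c\,r^{2n}e^{-Cd(o,x)}$ for $0<r\le1$.
\item[(R4)] (Laplacian comparison) For large $A$, the function $e^{-Ad(o,\cdot)}$ is subharmonic on $\{d(o,\cdot)>1\}$.
\end{itemize}
The next estimate is due to Zimmer \cite{Zi21}. We include a short proof.

\begin{lemma}\label{lem:growth}
If $D$ is bounded and pseudoconvex with Lipschitz boundary, then there are $a,b>0$ such that $d(o,z)\ge a\log(1/\delta(z))-b$ on $D$.
\end{lemma}

\begin{proof}
By a theorem of Harrington \cite{Ha}, there are $\eta>0$ and a plurisubharmonic function $\psi$ on $D$ with $c\delta^\eta\le-\psi\le C\delta^\eta$. For small $c'>0$, the function $\psi+c'e^{-Ad(o,\cdot)}$ is negative on the closure of $\cB(o,1)$. It is subharmonic outside this set and tends to $0$ at $\partial D$. So it is nonpositive, and $c'e^{-Ad(o,z)}\le C\delta(z)^\eta$.
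\end{proof}

A domain $D$ has the \emph{uniform squeezing property} if there is $s>0$ such that for each $z\in D$ some injective holomorphic map $f:D\to B(0,1)$ satisfies $f(z)=0$ and $f(D)\supset B(0,s)$. This property is invariant under biholomorphisms. It holds for $\C$-proper convex and for bounded $\C$-convex domains \cite{Fr,NA}, and for bounded strongly pseudoconvex domains with $C^2$ boundary \cite{DGZ}. Yeung \cite{Ye} proved that a bounded domain with this property is pseudoconvex and that its Kobayashi and K\"ahler--Einstein metrics are bi-Lipschitz equivalent. Lemma~\ref{lem:growth} therefore gives:

\begin{lemma}\label{lem:squeezing}
If a bounded domain with Lipschitz boundary has the uniform squeezing property, then its Kobayashi distance has logarithmic growth.
\end{lemma}

\section{Curves in a Gromov hyperbolic space}\label{sec:gromov}

Let $(X,d)$ be a proper geodesic Gromov hyperbolic space; see \cite{BH,GH} for background. The Gromov product
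\[
(x|y)_o=\tfrac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr)
\]
is $1$-Lipschitz in $x$ and satisfies $d(o,x)-d(x,y)\le(x|y)_o\le d(o,x)$. There is $\kappa\ge1$ such that
\begin{equation}\label{eq:four}
(x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-\kappa\qquad\text{for all }x,y,z,o\in X.
\end{equation}
A sequence $(x_k)$ converges to a point $\xi$ of the Gromov boundary $\partial_GX$ exactly when $(x_j|x_k)_o\to\infty$. In that case, $y_k\to\xi$ if and only if $(x_k|y_k)_o\to\infty$. A quasi-isometric homeomorphism between proper geodesic spaces preserves hyperbolicity and extends to a homeomorphism of the Gromov compactifications.

Fix $o$, define $\epsilon>0$ by $e^{2\epsilon\kappa}=2$, and put $\rho(x,y)=e^{-\epsilon(x|y)_o}$. The first lemma is Frink's chain argument, familiar from the construction of visual metrics.

\begin{lemma}\label{lem:chain}
For $x_0,\dots,x_m\in X$ we have $\rho(x_0,x_m)\le2\sum_{j=1}^m\rho(x_{j-1},x_j)$. In particular, if $x$ and $y$ are joined by a curve of length $L$ on which $d(o,\cdot)\ge H$, then
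\begin{equation}\label{eq:curve}
\rho(x,y)\le C(L+1)e^{-\epsilon H}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the sum. Choose $i$ such that the terms with $j<i$ add up to at most $S/2$, and so do those with $j>i$. By induction on $m$, each of $\rho(x_0,x_{i-1})$, $\rho(x_{i-1},x_i)$, $\rho(x_i,x_m)$ is at most $S$. (If $i=1$ or $i=m$, use $\rho(x,x)\le\rho(x,y)$.) Two applications of \eqref{eq:four} give $\rho(x_0,x_m)\le2S$. For \eqref{eq:curve}, cut the curve into pieces of length at most $1$.
\end{proof}

The second lemma is an averaged form of the usual contraction property of projections to geodesics. It replaces the shadowing lemma.

\begin{lemma}\label{lem:meet}
Let $o,e\in X$ be arbitrary and set $\pi(x)=(x|e)_o$. Let $r\ge0$ and let $m\ge1$ be an integer. Consider two curves of total length $L$, each of which starts in $\{\pi\le r\}$ and ends in $\{\pi\ge r+2\kappa m\}$. Then there are points $x$ on the first and $y$ on the second with
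\[
\pi(x)=\pi(y)\ge r\qquad\text{and}\qquad d(x,y)\le4\kappa+L/m .
\]
\end{lemma}

\begin{proof}
For $0\le j\le m$ put $s_j=r+2\kappa j$, and let $x_j,y_j$ be the first points of the two curves at which $\pi=s_j$. On each curve they occur in the order of their indices. For $j<m$, \eqref{eq:four} gives
\[
s_j\ge\min\{(x_j|x_{j+1})_o,\ s_j+2\kappa\}-\kappa,
\]
so $(x_j|x_{j+1})_o\le s_j+\kappa$. Hence $d(o,x_j)\le s_j+\kappa+d(x_j,x_{j+1})$, and likewise for $y_j$. Also $(x_j|y_j)_o\ge s_j-\kappa$. Therefore
\[
d(x_j,y_j)=d(o,x_j)+d(o,y_j)-2(x_j|y_j)_o\le4\kappa+d(x_j,x_{j+1})+d(y_j,y_{j+1}).
\]
Now average over $j=0,\dots,m-1$.
\end{proof}

\section{The Gromov boundary and the maximum principle}\label{sec:criterion}

Both theorems will be deduced from the following criterion.

\begin{proposition}\label{prop:criterion}
Let $D\subset\C^n$ be a domain with Lipschitz boundary and $\C$-proper convex hull. Let $d$ be a proper geodesic Gromov hyperbolic distance on $D$ inducing the Euclidean topology. Assume:
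\begin{itemize}
\item[(A)] For every Euclidean bounded $U\subset D$ there are $\alpha,C>0$ such that $\rho(z,w)\le C\delta(z)^\alpha$ whenever $z\in U$ and $\norm{w-z}\le\delta(z)/8$.
\item[(B)] For every $p\in\partial D$, with $v,r_0,c_0$ as in \eqref{eq:cone}, there are $s_0\ge\log(1/r_0)$ and $C>0$ with the following property. For each $S\ge s_0$ there is $\theta\in[-c_0/2,c_0/2]$ such that the segment $s\mapsto p+e^{-s-i\theta}v$, $s_0\le s\le S$, has $d$-length at most $CS$.
\item[(C)] For every $R>0$ there is $C_R>0$ such that $h(y)\le C_Rh(y')$ whenever $x\in D$, $h\ge0$ is pluriharmonic on $\cB(x,R+1)$, and $y,y'$ are within distance $R$ of $x$.
\end{itemize}
Then the identity extends to a continuous surjection $\Psi:\ov D^G\to\ov D^\star$ under which each point of $\ov D$ has exactly one preimage. If $D$ is bounded, $\Psi$ is a homeomorphism. Moreover, each $p\in\partial D$ has a neighborhood in which
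\begin{equation}\label{eq:upper}
\rho(z,w)\le C\bigl(\norm{z-w}+\delta(z)\bigr)^\alpha .
\end{equation}
\end{proposition}

We keep these hypotheses throughout the section and divide the proof into three lemmas.

\begin{lemma}\label{lem:Phi}
Estimate \eqref{eq:upper} holds, and the identity extends to a continuous map $\Phi:\ov D\to\ov D^G$ with $\Phi(\partial D)\subset\partial_GD$.
\end{lemma}

\begin{proof}
Let $z,w\in D$ be close to $p$ and put $t=8\norm{z-w}/c_0$. By \eqref{eq:cone}, condition (A) applies to the pair $z+tv$, $w+tv$ and gives $\rho(z+tv,w+tv)\le C(\delta(z)+t)^\alpha$. For $0\le s\le t$,
\[
\delta(z)+s\ \ge\ \delta(z+sv)\ \ge\ \max\{c_0s,\delta(z)-s\}\ \ge\ c(\delta(z)+s).
\]
Subdivide $[0,t]$ by setting $t_0=0$ and $t_{j+1}=\min\{t,\ t_j+\delta(z+t_jv)/8\}$. The numbers $\delta(z)+t_j$ grow geometrically until the last step. So (A) yields
\[
\sum_j\rho(z+t_jv,z+t_{j+1}v)\le C(\delta(z)+t)^\alpha .
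\]
The same holds for $w$, and $\delta(w)\le\delta(z)+t$. Lemma~\ref{lem:chain} now gives \eqref{eq:upper}.

By \eqref{eq:upper}, all sequences in $D$ tending to $p$ converge to one and the same point $\Phi(p)\in\partial_GD$. An extension by limits from a dense subset into a compact Hausdorff space is continuous.
\end{proof}

\begin{lemma}\label{lem:pairs}
If $p,q\in\partial D$ and $\Phi(p)=\Phi(q)$, then there are sequences $x_k\to p$ and $y_k\to q$ in $D$ with $\sup_kd(x_k,y_k)<\infty$.
\end{lemma}

\begin{proof}
For large $S$, take the segments given by (B) at $p$ and at $q$, and let $z_S,w_S$ be their final points. Apply Lemma~\ref{lem:chain} to $z_S,z_{S'},w_{S'},w_S$ and let $S'\to\infty$. The middle term tends to $0$ because $\Phi(p)=\Phi(q)$. By \eqref{eq:upper}, the other two are at most $Ce^{-\alpha S}$. So there is $c_1>0$ with
\[
d(o,z_S)\ge(z_S|w_S)_o\ge3c_1S\qquad\text{for large }S.
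\]
The initial points of the segments stay in a compact subset of $D$. We can therefore use Lemma~\ref{lem:meet} with $e=z_S$, $r=c_1S$ and $m=\lfloor c_1S/\kappa\rfloor$. It gives points $x_S,y_S$ on the two segments, at distance at least $c_1S$ from $o$, with $d(x_S,y_S)\le4\kappa+CS/m\le C'$.

These points leave every compact subset of $D$. On the first segment $\delta(x)\ge c_0\norm{x-p}/2$, so $x_S\to p$. Similarly $y_S\to q$.
\end{proof}

\begin{lemma}\label{lem:injective}
The map $\Phi$ is injective.
\end{lemma}

\begin{proof}
A $\C$-proper convex domain is affinely equivalent to a subdomain of a product of half-planes \cite{Fr,BS}. So there are complex affine coordinates $\ell_1,\dots,\ell_n$ with $\Re\ell_j>1$ on $D$. The map
\[
\iota=\frac1{\ell_1\cdots\ell_n}\Bigl(1,\frac1{\ell_1},\dots,\frac1{\ell_n}\Bigr)
\]
is holomorphic and injective near $\ov D$. It has no zeros and tends to $0$ at infinity in $\ov D$.

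Let $\xi\in\Phi(\partial D)$ and $E=\Phi^{-1}(\xi)$. Since $E$ is closed, $\norm\iota$ attains its maximum over $E$ at some point $p$. The bounded pluriharmonic function
\[
h=\norm{\iota(p)}^2-\Re\langle\iota,\iota(p)\rangle
\]
vanishes at $p$, is positive near infinity, and satisfies $2h\ge\norm{\iota-\iota(p)}^2$ on $E$.

Let $q\in E$. By Lemma~\ref{lem:pairs} there are $x_k\to p$ and $y_k\to q$ with $d(x_k,y_k)\le R$. Every sequence $z_k\in\cB(x_k,R+1)$ converges to $\xi$ in $\ov D^G$. By continuity of $\Phi$, its cluster points in $\C^n$ belong to $E$. It follows that
\[
\eta_k:=\sup_{\cB(x_k,R+1)}\max\{-h,0\}\longrightarrow0 .
\]
Condition (C) gives $h(y_k)+\eta_k\le C_R(h(x_k)+\eta_k)\to0$. Thus $h(q)\le0$, which forces $q=p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $x_k,y_k\in D$ converge to the same point $\xi\in\partial_GD$, and suppose that they converge to different points $P,Q$ of $\ov D^\star$. Join $x_k$ to $y_k$ by a geodesic $\gamma_k$. Every $z_k\in\gamma_k$ satisfies $(x_k|z_k)_o\ge(x_k|y_k)_o$, so any such sequence converges to $\xi$.

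If $P$ and $Q$ are both ends, then for large $k$ the curves $\gamma_k$ meet a fixed compact subset of $\ov D$. We then replace $x_k$ by a point of intersection and pass to a subsequence. So we may assume $P\in\partial D$. Now the curves $\gamma_k$ cross a small Euclidean sphere centered at $P$, and the crossing points accumulate at some $P'\ne P$. But then $\Phi(P')=\xi=\Phi(P)$, contrary to Lemma~\ref{lem:injective}.

Hence the identity has a limit in $\ov D^\star$ at each point of $\partial_GD$, and so extends to a continuous map $\Psi$. Its image is compact and dense, so $\Psi$ is onto. If $\Psi(\xi)=p\in\ov D$, then $\xi=\Phi(p)$ by continuity of $\Phi$. For bounded $D$, the map $\Psi$ is thus a continuous bijection of compact Hausdorff spaces.
\end{proof}

\section{Proof of Theorem~\ref{thm:KE}}\label{sec:KE}

After a dilation we may assume $\delta\le1/e$, so that $T(z):=\log(1/\delta(z))\ge1$. Let $g$ be the metric and put $u=\log\det(g_{j\bar k})$. The curvature hypothesis says that for some $\lambda\ge1$,
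\begin{equation}\label{eq:ricci}
\lambda^{-1}(g_{j\bar k})\le(u_{j\bar k})\le\lambda(g_{j\bar k}).
\end{equation}
Integrating (R1) along geodesics gives condition (C). Applying (R1) to real affine functions which are positive on the bounded set $D$, we also get
\begin{equation}\label{eq:eucl}
(g_{j\bar k})\ge cI,\qquad\text{hence}\qquad\norm{z-w}\le Cd(z,w)\quad\text{and}\quad u\ge-C.
\end{equation}
To prove (A) and (B) we control $g$ through its potential $u$. In this section $\Delta$ and $\nabla$ without a subscript are Euclidean.

\subsection{The volume form is almost monotone}
The following lemma is a localized form of the Ahlfors--Yau Schwarz lemma for volume forms, compare \cite{MY}.

\begin{lemma}\label{lem:volume}
We have $u\le CT$ on $D$. Let $p\in\partial D$, let $v$ be as in \eqref{eq:cone}, and put $\Gamma=\bigcup_{0<t\le r_0}B(tv,c_0t)$. Then
\[
u(z+w)\le u(z)+C\qquad\text{for all }z\in D\cap B(p,r_0/2),\ w\in\Gamma.
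\]
\end{lemma}

\begin{proof}
On a ball $B(x,r)$, the function $\psi(z)=-2n\log(r^2-\norm{z-x}^2)$ satisfies
\[
(\psi_{j\bar k})\le2nr^2e^{\psi/n}I .
\]
First take $x\in D$ and $r=\delta(x)/2$. At a maximum point of $u-\psi$ we have $\lambda^{-1}(g_{j\bar k})\le(\psi_{j\bar k})$, so $e^{u-\psi}\le Cr^{2n}$ there. Evaluating at $x$ gives $u(x)\le C-2n\log r\le CT(x)$.

Next take $x=p$ and $r=r_0$. Fix $w\in\Gamma$ and define
\[
f(z)=u(z+w)-u(z)-\psi(z),\qquad z\in D\cap B(p,r_0).
\]
By \eqref{eq:cone}, the points $z+w$ stay in a compact subset of $D$. Since $u\ge-C$, the function $f$ is bounded above and tends to $-\infty$ uniformly near $\partial B(p,r_0)$. Choose a smooth nondecreasing function $\chi$ which is the identity on $[\sup f-1,\infty)$ and is constant on $(-\infty,\sup f-2]$. Then $\chi\circ f$ extends by a constant to a smooth function on $D$. So (R2) gives points $z_k$ with $f(z_k)\to\sup f$ and $\Delta_gf(z_k)\le1$.

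On the other hand, \eqref{eq:ricci}, \eqref{eq:eucl} and the inequality of arithmetic and geometric means give
\[
\Delta_gf\ \ge\ \frac n\lambda\,e^{(f+\psi)/n}-n\lambda-Ce^{\psi/n}.
\]
Since $\psi\ge0$, we conclude that $\sup f\le C$, independently of $w$. Finally, $\psi$ is bounded on $B(p,r_0/2)$.
\end{proof}

\begin{lemma}\label{lem:B}
Condition {\rm(B)} holds.
\end{lemma}

\begin{proof}
Consider the subharmonic function $U(\tau)=u(p+e^{-\tau}v)$. Choose $\theta_0\in(0,c_0/2)$ small and $s_0$ large so that, for real $s\ge s_0$ and $|\tau-s|\le4\theta_0$, the three vectors
\[
e^{-\tau}v,\qquad(e^{-\tau}-e^{-s-1})v,\qquad(e^{-s+1}-e^{-\tau})v
\]
belong to $\Gamma\cap B(0,r_0/2)$. By Lemma~\ref{lem:volume},
\[
U(s-1)-C\le U(\tau)\le U(s+1)+C\qquad\text{for }|\tau-s|\le4\theta_0 .
\]
Jensen's formula then gives
\[
\int_{|\tau-s|<2\theta_0}\Delta U\le C\bigl(U(s+1)-U(s-1)\bigr)+C'.
\]
Integrate this over $s\in[s_0,S+1]$. The differences on the right telescope, and $-C\le U(s)\le Cs$. We obtain
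\[
\int_{-\theta_0}^{\theta_0}\int_{s_0}^S\Delta U(s+i\theta)\,ds\,d\theta\le CS .
\]
Choose $\theta$ for which the inner integral is at most $CS/(2\theta_0)$. By \eqref{eq:ricci}, the squared $g$-speed of $s\mapsto p+e^{-s-i\theta}v$ is at most $C\Delta U(s+i\theta)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Joining nearby points}
Condition (A) concerns two given points, so we can no longer choose a curve by averaging. We estimate the distance function by the potential, an idea used by Y.~Li \cite{Li} for H\"older continuous potentials. Here only the oscillation of the potential is known, and the volume bound (R3) makes up for the missing regularity.

\begin{lemma}\label{lem:A}
Condition {\rm(A)} holds.
\end{lemma}

\begin{proof}
Fix $z,w$ with $\norm{w-z}\le\delta(z)/8$. Put
\[
r=\delta(z)/2,\qquad T=T(z),\qquad M=\max\{d(o,z),d(o,w)\},
\]
and let $B=B(z,r)$, $B'=B(z,r/2)$. For $y\in B$, let $\phi(y)$ be the infimum of the $g$-lengths of curves in $B$ from $z$ to $y$. Then $\phi$ is Lipschitz, and $\norm{\nabla\phi}^2\le C\Delta u$ almost everywhere by \eqref{eq:ricci}.

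The oscillation of $u$ on $\ov B$ is at most $CT$, and the Green function of $B$ is at least $c\norm{\zeta-y}^{2-2n}$ for $\zeta,y\in B'$. Green's formula therefore gives
\begin{equation}\label{eq:green}
\int_{B'}\frac{\norm{\nabla\phi(\zeta)}^2}{\norm{\zeta-y}^{2n-2}}\,d\zeta\le CT\quad(y\in B'),\qquad\text{hence}\qquad\int_{B'}\norm{\nabla\phi}\le Cr^{2n-1}\sqrt T .
\end{equation}
Let $\bar\phi$ be the mean of $\phi$ on $B'$. By \cite[Lemma~7.16]{GT}, for almost every $y\in B'$,
\begin{equation}\label{eq:riesz}
|\phi(y)-\bar\phi|\le C\int_{B'}\frac{\norm{\nabla\phi(\zeta)}}{\norm{\zeta-y}^{2n-1}}\,d\zeta .
\end{equation}

\medskip
\noindent\textbf{Claim.} For $x\in\{z,w\}$ we have $|\phi(x)-\bar\phi|\le C\sqrt{T(T+M)}$.

\begin{proof}[Proof of Claim]
By \eqref{eq:eucl}, the ball $E=\cB(x,cr)$ lies in $B'$ if $c$ is a small constant, and then $|\phi-\phi(x)|\le1$ on $E$. The volume form of $g$ is a constant multiple of $e^u$ times Lebesgue measure. By (R3) and Lemma~\ref{lem:volume}, there is thus a constant $C_1$ such that the Lebesgue measure of $E$ satisfies
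\[
|E|\ge r'r^{2n-1},\qquad\text{where } r'=re^{-C_1(T+M)}.
\]
As in the usual proof of Trudinger's inequality, we split the integral in \eqref{eq:riesz} at $\norm{\zeta-y}=r'$. By Cauchy--Schwarz and \eqref{eq:green}, the outer part is at most
\[
C\sqrt T\Bigl(\int_{r'\le\norm{\zeta-y}\le r}\norm{\zeta-y}^{-2n}d\zeta\Bigr)^{1/2}\le C\sqrt{T(T+M)} .
\]
By Fubini and \eqref{eq:green}, the mean over $y\in E$ of the inner part is at most
\[
\frac{Cr'}{|E|}\int_{B'}\norm{\nabla\phi}\le C\sqrt T .
\]
Averaging \eqref{eq:riesz} over $E$ proves the claim.
\end{proof}

Since $\phi(z)=0$, the claim gives a curve in $B$ from $z$ to $w$ of length
\[
L\le C\sqrt{T(T+M)}\le M/2+C'T.
\]
On this curve $d(o,\cdot)\ge M-L\ge M/2-C'T$. By Lemma~\ref{lem:growth}, also $d(o,\cdot)\ge aT-C$ on it. A fixed convex combination of these two bounds gives $d(o,\cdot)\ge c(T+M)-C$. So by \eqref{eq:curve},
\[
\rho(z,w)\le C(T+M)e^{-\epsilon c(T+M)}\le C\delta(z)^{\epsilon c/2}.\qedhere
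\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KE}]
Proposition~\ref{prop:criterion} now gives the homeomorphism $\Phi:\ov D\to\ov D^G$.

Suppose that $\varphi$ is a nonconstant analytic disc in $\partial D$. After restricting it, we may assume that $\varphi$ is holomorphic near $\ov\D$ and takes values in $B(p,r_0)$, where $p=\varphi(0)$. On the disc $\varphi_k=\varphi+e^{-k}v$ we have $c_0e^{-k}\le\delta\le e^{-k}$. Hence $-C\le u\circ\varphi_k\le Ck$, and
\[
\int_{|\zeta|<1/2}\Delta(u\circ\varphi_k)\le Ck.
\]
So for some $r_k\in[1/4,1/2]$ the curve $\varphi_k(r_k\partial\D)$ has $g$-length at most $C\sqrt k$. By Lemma~\ref{lem:growth} and \eqref{eq:curve}, $\rho\to0$ uniformly on pairs of points of this curve. Thus $\Phi\circ\varphi$ is constant on $r\partial\D$ for any limit point $r$ of $(r_k)$. Since $\Phi$ is injective, $\varphi$ is constant, a contradiction.
\end{proof}

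\section{Proof of Theorem~\ref{thm:Kob}}\label{sec:Kob}

Write $K=K_D$. In suitable affine coordinates $D$ lies in a product of half-planes. So $K$ is a length distance inducing the Euclidean topology, and $K(o,z)\to\infty$ as $\norm z\to\infty$. Together with \eqref{eq:growth}, this shows that $(D,K)$ is proper, hence geodesic.

If $\norm{w-z}\le\delta(z)/8$, then $(z|w)_o\ge K(o,z)-1$, so (A) follows from \eqref{eq:growth}. Condition (B), with $\theta=0$, follows from \eqref{eq:cone} and $k_D(z;X)\le\norm X/\delta(z)$. By Harnack's inequality in $\D$, the logarithm of a positive pluriharmonic function on a domain is $2$-Lipschitz for the Kobayashi distance of that domain. So (C) follows from \eqref{eq:local}.

Proposition~\ref{prop:criterion} gives part (1). From now on let $D$ be bounded. Then $\Psi$ is a homeomorphism, and the upper bound in \eqref{eq:holder} follows from \eqref{eq:upper} and the compactness of $\partial D$.

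For the remaining estimates we study the Euclidean size of Kobayashi balls,
\[
W_R(x)=\max\{\norm{y-x}:K(x,y)\le R\}.
\]
Since $\Psi$ is a homeomorphism, for each fixed $R$ we have
\begin{equation}\label{eq:small}
W_R(x)\to0\qquad\text{as }\delta(x)\to0 .
\end{equation}
Let $y$ realize $W_R(x)$ and put $e=(y-x)/\norm{y-x}$. Applying (C) to $h=W_{R+1}(x)-\Re\langle\,\cdot-x,e\rangle$ gives $W_{R+1}(x)-W_R(x)\ge W_{R+1}(x)/C_R$. Hence
\begin{equation}\label{eq:gain}
W_{R+1}(x)\ge(1+\eta)W_R(x),\qquad\eta=1/C_R .
\end{equation}
We will use this gain a number of times proportional to $\log(1/\delta(x))$.

\begin{lemma}\label{lem:decay}
There are $\beta\in(0,1]$ and $C>0$ such that $W_1(x)\le C\delta(x)^\beta$ for all $x\in D$.
\end{lemma}

\begin{proof}
We may assume $a\le1$ in \eqref{eq:growth}. Put $R=4\kappa+48\kappa/(ac_0)$, choose an integer $m$ with $\kappa m\ge2R+2$, and set
\[
N=16\kappa m/a,\qquad\mu=ac_0/4 .
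\]
It suffices to treat points $x$ for which $T=\log(1/\delta(x))$ is large. Let $p$ be a nearest boundary point, let $v$ be as in \eqref{eq:cone}, and put $x(s)=x+e^{-s}v$ for $e^{-s}\le r_0$. This curve has Kobayashi speed at most $1/c_0$ and starts in a fixed compact subset of $D$. So $K(o,x(s))\le s/c_0+C$. Taking $s=T+1$, we note for later use that
\begin{equation}\label{eq:depth}
K(o,x)\le T/c_0+C,\qquad\text{that is,}\qquad\delta(x)\le Ce^{-c_0K(o,x)}.
\end{equation}
By \eqref{eq:growth} we have $K(o,x(T))\ge aT-C$. Therefore
\begin{equation}\label{eq:progress}
K(x(\mu T),x(T))\ge\tfrac34aT-C .
\end{equation}

Cut $[\mu T,T]$ into intervals of length $N$ and at most one shorter interval. Call $[s,s+N]$ \emph{good} if $K(x(s),x(s+N))\ge aN/4$. The other intervals of length $N$ contribute at most $aT/4$ in total to the left side of \eqref{eq:progress}, and no interval contributes more than $N/c_0$. So for large $T$ there are at least $\mu T/N$ good intervals. Keeping every second one, we get good intervals $I_j=[s_j,s_j+N]$, $1\le j\le J$, with
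\[
s_j\ge s_{j+1}+2N,\qquad J\ge\mu T/(2N).
\]

\medskip
\noindent\textbf{Claim.} There are points $z_0=x$ and $z_j\in x(I_j)$ such that
\[
W_{R+1}(z_{j-1})\le W_R(z_j)+e^{-\mu T},\qquad1\le j\le J .
\]

\begin{proof}[Proof of Claim]
Suppose $z=z_{j-1}$ has been chosen. Then $z=x+tv$, where $0\le t\le e^{-s}/2$ for all $s\in I_j$. Let $y$ realize $W_{R+1}(z)$, and put
\[
y(s)=y+(e^{-s}-t)v,\qquad s\in I_j .
\]
Since $\norm{z-p}\le2e^{-\mu T}$ and $T$ is large, \eqref{eq:small} gives $\cB(z,R+2)\subset B(p,r_0)$. By \eqref{eq:cone}, translation by $(e^{-s}-t)v$ maps this ball into $D$. It sends $z$ to $x(s)$ and $y$ to $y(s)$. So \eqref{eq:local} gives
\[
K(x(s),y(s))\le2R+2,\qquad s\in I_j .
\]
Again by \eqref{eq:cone}, the curve $y(s)$ has Kobayashi speed at most $2/c_0$. Thus the curves $x(s)$ and $y(s)$, $s\in I_j$, have total length at most $3N/c_0$.

Let $\pi=(\,\cdot\,|\,x(s_j+N))_{x(s_j)}$. Both curves start in $\{\pi\le2R+2\}$. Since $I_j$ is good, at their final points
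\[
\pi\ge4\kappa m-(2R+2)\ge(2R+2)+2\kappa m .
\]
By Lemma~\ref{lem:meet} there are $s,s'\in I_j$ with
\[
K(x(s),y(s'))\le4\kappa+\frac{3N}{c_0m}=R .
\]
Put $z_j=x(s)$. Since $y(s')-x(s)=y-z+(e^{-s'}-e^{-s})v$, we get $W_R(z_j)\ge\norm{y-z}-e^{-\mu T}$.
\end{proof}

By the claim and \eqref{eq:gain}, $(1+\eta)W_R(z_{j-1})\le W_R(z_j)+e^{-\mu T}$. Iterating, we obtain
\[
W_1(x)\le W_R(x)\le(1+\eta)^{-J}\operatorname{diam}D+\eta^{-1}e^{-\mu T}\le Ce^{-\beta T}
\]
for some $\beta\in(0,1]$ independent of $x$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:Kob}]
If $\varphi:\D\to D$ is holomorphic and $\varphi(0)=z$, then $\norm{\varphi-z}\le W_1(z)$ on $\frac12\D$. So $\norm{\varphi'(0)}\le2W_1(z)$, and Lemma~\ref{lem:decay} gives \eqref{eq:power}.

Let $\gamma:[0,L]\to D$ be a geodesic from $z$ to $w$, and put $s_*=K(o,z)-(z|w)_o$. Then
\[
K(o,\gamma(s))\ge\max\{K(o,z)-s,\ K(o,w)-L+s\}=(z|w)_o+|s-s_*| .
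\]
After increasing $C$, estimate \eqref{eq:depth} holds on all of $D$. Summing over integers $j$ and using Lemma~\ref{lem:decay}, we get
\[
\norm{z-w}\le\sum_{0\le j\le L}W_1(\gamma(j))\le Ce^{-c_0\beta(z|w)_o}.
\]
Also $\delta(z)\le Ce^{-c_0(z|w)_o}$ by \eqref{eq:depth}. After decreasing $\alpha$, this is the lower bound in \eqref{eq:holder}.
\end{proof}

\section{Proof of Corollary~\ref{cor:type} and Corollary~\ref{cor:maps}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:type}]
Let $\varrho$ be a defining function of $D$, let $p\in\partial D$, and let $v$ be the inner unit normal at $p$. Let $\varphi$ be a germ of holomorphic curve such that $\varphi-p$ has a zero of order $k$ at $0$ and $|\varrho(\varphi(\zeta))|\le C|\zeta|^l$. For small $t>0$ we have $\varphi(\zeta)+tv\in D$ whenever $|\zeta|<ct^{1/l}$. Hence $W_1(p+tv)\ge c't^{k/l}$. Letting $t\to0$ in Lemma~\ref{lem:decay} gives $l/k\le1/\beta$. So the type of $p$ is at most $1/\beta$.
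\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
In both cases $(D,K_D)$ is Gromov hyperbolic and $\ov D^G=\ov D^\star$, by \cite{BB} and \cite[Theorem~1.5]{BGZ}. In part (2), the space $(\Omega,d)$ is therefore Gromov hyperbolic, and the map extends to a homeomorphism $\ov D^\star\to\ov\Omega^G$. By Theorem~\ref{thm:KE}, $\ov\Omega^G=\ov\Omega$.

In part (1), $\Omega$ inherits the uniform squeezing property from $D$. By Lemma~\ref{lem:squeezing}, Theorem~\ref{thm:Kob} applies to $\Omega$, and the isometry $F$ extends to a homeomorphism $\ov D^\star\to\ov\Omega$.

If $D$ is bounded, then \eqref{eq:holder} holds on both domains, with base points $o$ and $F(o)$ and a common $\alpha$. So
\[
\norm{F(z)-F(w)}\le C\bigl(\norm{z-w}+\delta(z)\bigr)^{\alpha^2}.
\]
This is a H\"older estimate when $\norm{z-w}\ge\delta(z)/2$. Otherwise, the Schwarz lemma on $B(z,\delta(z)/2)$ gives
\[
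\norm{F(z)-F(w)}\le C\delta(z)^{\alpha^2-1}\norm{z-w}\le C\norm{z-w}^{\alpha^2}.
\]
The same argument applies to $F^{-1}$.
\end{proof}

\section{Examples}\label{sec:ex}

The first example refines \cite[Example~8.3]{BGZ}. It shows that in Theorems~\ref{thm:KE} and~\ref{thm:Kob} and in Corollary~\ref{cor:maps}, Lipschitz graphs cannot be replaced by H\"older graphs of any exponent less than one.

\begin{example}\label{ex:holder}
Let $0<\nu<1$. On the ball $B=\{|z-1|^2+|w|^2<1\}$ define $F(z,w)=(z,\,z^{-1/2}e^{z^\nu/2}w)$. Writing $z=x+iy=re^{i\theta}$, its image is the bounded domain
\[
\Omega=\{x>0,\ |w|^2<h(z)\},\qquad h(z)=(2\cos\theta-r)e^{\Re z^\nu}.
\]
The map $F^{-1}$ is $\frac12$-H\"older on $\ov\Omega$, so $K_\Omega$ has logarithmic growth. It collapses the disc $\{z=0,\ |w|^2\le2\}\subset\partial\Omega$ to one point of $\partial B=\partial_GB$. Away from this disc $\partial\Omega$ is smooth. We check that near the disc it is a H\"older graph of exponent $2/(2+\nu)$.

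We have
\[
e^{-\Re z^\nu}h_x=\frac{2\sin^2\theta}r-\cos\theta+\nu(2\cos\theta-r)r^{\nu-1}\cos((1-\nu)\theta).
\]
Treating $|\theta|\le\pi/4$ and $|\theta|>\pi/4$ separately, we find for $x>0$ and small $r$ that
\[
h_x\ge c\Bigl(\frac{\sin^2\theta}r+r^{\nu-1}\Bigr),\qquad
|h_y|\le C\Bigl(\frac{|\sin\theta|}r+r^{\nu-1}\Bigr)\le Cr^{-\nu/2}h_x .
\]
Moreover $h(x)>2$ for small real $x>0$. So near any point of the disc, $\Omega=\{x>f(y,w)\}$ with $f\ge0$ continuous. Where $f>0$, implicit differentiation gives $\norm{\nabla f}\le Cf^{-\nu/2}$. Hence $f^{1+\nu/2}$ is Lipschitz, as required.
\end{example}

Next we show that part (1) of Theorem~\ref{thm:Kob} needs a hypothesis at infinity, and that its conclusion does not extend to the ends.

\begin{example}\label{ex:unbounded}
Let $G(z,w)=(1/z,w)$.

The image of the Siegel domain $\{\Re z>|w|^2\}$ under $G$ is $D=\{\Re z>|zw|^2\}$. It has smooth boundary and is biholomorphic to the ball. Its Kobayashi distance has logarithmic growth, because
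\[
\cosh^2K_D\bigl((1,0),(z,w)\bigr)=\frac{|1+z|^2}{4(\Re z-|zw|^2)} .
\]
However, the whole line $\{z=0\}\subset\partial D$ corresponds to one point of $\partial_GD$.

Now let $\chi\ge0$ be a smooth convex function on $\R$ vanishing exactly on $[-1,1]$. The domain
\[
\Omega=\{|z-1|^2+(\Im w)^2+\chi(\Re w)<1\}
\]
is bounded and strongly pseudoconvex. The map $G$ is biholomorphic near $\ov\Omega\setminus I$, where $I=\{0\}\times[-1,1]$, and $G(\Omega)$ lies in the product of a half-plane and a disc. So $G(\Omega)$ satisfies all the hypotheses of Theorem~\ref{thm:Kob}. Its Gromov boundary is $\partial\Omega$, and $\Psi$ sends the connected set $I$ into the totally disconnected set of ends. Hence $\Psi$ is constant on $I$.
\end{example}

Finally, hyperbolicity cannot be dropped from Corollary~\ref{cor:maps}, or from \cite[Corollary~1.7]{BGZ}, even for biholomorphisms of bounded convex domains. Non-extendable biholomorphisms between piecewise smooth domains go back to Fridman \cite{Fri}; the point here is convexity.

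\begin{example}\label{ex:convex}
On the sector $\Sigma=\{\zeta=x+iy:2|y|<x\}$ consider
\[
\phi(\zeta)=2e^{-(x+y)/2}+2e^{-(x-y)/2}\le4e^{-x/4}.
\]
The real Hessian of $\phi$ has eigenvalues $e^{-(x\pm y)/2}\ge e^{-x}$, while that of $\Re(e^{it}e^{-\zeta})$ has eigenvalues $\pm e^{-x}$. So $\phi-\Re(e^{it}e^{-\zeta})$ is convex on $\Sigma$ for every real $t$.

Put $\ell_s(z)=z_2-2sz_1+s^2$ and
\[
V=\{z\in\C^2:\norm z<2,\ \ell_s(z)\in\Sigma\text{ for all }s\in[0,1]\}.
\]
This is a bounded convex domain containing $(0,1)$. Since $\ell_s+\ell_{s'}=2\ell_{(s+s')/2}+(s-s')^2/2$, we have $\Re(\ell_s+\ell_{s'})\ge(s-s')^2/2$ on $V$. For $k\ge1$ let $s_k=2^{-k}$ and $\zeta_k=64k\,4^k\ell_{s_k}$. By the last inequality, at each point of $V$ there is at most one $k$ with $\Re\ell_{s_k}<4^{-k}/16$. For all other $k$ we have $\Re\zeta_k\ge4k$. Hence the series
\[
H=\sum_{k\ge1}e^{-\zeta_k},\qquad P=\sum_{k\ge1}\phi(\zeta_k)
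\]
converge on $V$ with uniformly bounded partial sums. The function $H$ is holomorphic, and $P$ is convex. The function
\[
|w-H(z)|+P(z)=\sup_{t\in\R}\Bigl(\Re(e^{it}w)+P(z)-\Re(e^{it}H(z))\Bigr)
\]
is convex on $V\times\C$ as well. So for $M>\sup P$, both
\[
D_1=\{z\in V,\ |w|+P(z)<M\},\qquad D_2=\{z\in V,\ |w-H(z)|+P(z)<M\}
\]
are bounded convex domains in $\C^3$. The map $F(z,w)=(z,w+H(z))$ is a biholomorphism from $D_1$ onto $D_2$, and $V\times\{0\}\subset D_1$.

For small $t>0$, the points $(0,t)$ and $(s_k,s_k^2+t)$ belong to $V$, and every $\ell_s$ is real and positive at them. We have
\[
H(0,t)\le\sum_{k\ge1}e^{-64k}<\tfrac12,\qquad H(s_k,s_k^2+t)\ge e^{-64k4^kt}.
\]
The last quantity exceeds $3/4$ when $t$ is small in terms of $k$. Therefore $F$ has no limit at $0\in\partial D_1$.
\end{example}

\end{document}
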